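\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\title[3D Lennard--Jones lattice energy]{On the FCC and Simple-Hexagonal Phases of the 3D Lennard--Jones Lattice Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(L,s)=\sum_{v\in L\setminus\{0\}}|v|^{-2s}$, and let
\[
\En(L)=\tfrac12E(L,6)-E(L,3)
\]
be the Lennard--Jones energy of a lattice $L\subset\R^3$. Luo and Wei recently found its minimizers at every covolume $V$ by large interval computations. We give a short proof, with no computer search, of part of their theorem: the minimizer is FCC for $V^2\le5/8$ and simple hexagonal for $V\ge7/5$. We also recover the dilute asymptotics, the monotonicity of the minimum, and the optimality of FCC when the density is free. The range $\sqrt{5/8}<V<7/5$, which contains both phase transitions, is not treated.
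\end{abstract}
\maketitle

\section{Introduction and statement of main results}

For a lattice $L$ of rank two or three, write $|L|$ for its covolume and $L^*$ for its dual. Lattices are identified up to isometry, written $\cong$. The \emph{norm} of a vector is its squared length. With $f(q)=q^{-6}-2q^{-3}$, the Lennard--Jones problem is to determine
\[
m(V)=\min_{L\subset\R^3,\ |L|=V}\En(L),\qquad
\En(L)=\frac12\sum_{v\in L\setminus\{0\}}f(|v|^2)=\frac12E(L,6)-E(L,3),
\]
together with the minimizing lattices.

Let $F_1=2^{-1/2}\{n\in\Z^3:n_1+n_2+n_3\text{ even}\}$ be the FCC lattice of minimal norm one, and let $F=2^{1/6}F_1$, so that $|F|=1$. Let $T_A$ be the triangular lattice of area $A$. The lattices $T_A\oplus h\Z$ are called simple hexagonal. Put $S_s=\sum_{(i,j)\ne(0,0)}(i^2+ij+j^2)^{-s}$ and $c_s=E(T_1,s)$. We use the classical values (see \cite{JI} for the cubic ones)
\begin{gather*}
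S_3=6.37588\ldots,\qquad c_3=4.14125\ldots,\qquad c_6=2.53539\ldots,\\
E(F_1,3)=14.4539\ldots,\qquad E(F_1,6)=12.1318\ldots,\qquad E(F_1^*,3)=3.63\ldots.
\end{gather*}

The problem was posed by Blanc--Lewin \cite{BL} and B\'etermin--Petrache \cite{BP}. B\'etermin \cite{B1} studied the local optimality of the cubic lattices, and B\'etermin--\v Samaj--Trav\v enec \cite{BST} found the FCC and simple-hexagonal phases numerically. Luo and Wei gave the complete answer.

\begin{quotedtheorem}[{\cite[Theorem 1.1]{LW}}]\label{thm:A}
There are thresholds $V_{\rm FT}=1.06482\ldots$ and $V_{\rm TH}=1.07599\ldots$ such that the unique minimizer is FCC for $V<V_{\rm FT}$, body-centered tetragonal for $V_{\rm FT}<V<V_{\rm TH}$, and simple hexagonal for $V>V_{\rm TH}$. At each threshold the minimizers are the two adjacent phases.
\end{quotedtheorem}

Their statement also includes equations for the thresholds and the shape parameters, the expansions \eqref{eq:Aexp}--\eqref{eq:mexp} below, and the monotonicity of $m$. Their proof is the only one we know. It uses four interval searches in five variables, of about $5\cdot10^4$ to $1.3\cdot10^5$ boxes each, and four verifications on a grid of $56974$ cells.

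We set out to simplify the whole proof and succeeded only in part. This paper proves the following.

\begin{theorem}[The dense and dilute phases]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For $V^2\le5/8$ the unique minimizer is $V^{1/3}F$. More generally, $V^{1/3}F$ is a minimizer exactly when $V\le V_F$, and the only one when $V<V_F$, where
\begin{equation}\label{eq:VF}
V_F^2=\frac12\inf_{|L|=1,\ L\not\cong F}\frac{E(L,6)-E(F,6)}{E(L,3)-E(F,3)}\in\Big[\frac58,\frac{49}{25}\Big).
\end{equation}
\item[(ii)] For $V\ge7/5$ the unique minimizer is $T_{A(V)}\oplus(V/A(V))\Z$, where $A(V)$ is the only critical point of $A\mapsto\En(T_A\oplus(V/A)\Z)$ with $A^3\le4/5$. One has $A(V)^3>1/2$, and $A(V)<89/100$ if $V\ge89/50$. With $A_*=\frac{\sqrt3}2(S_6/S_3)^{1/3}$, as $V\to\infty$,
\begin{align}
A(V)&=A_*+\frac{\pi\zeta(4)S_6A_*^4}{3S_3^2V^4}+O(V^{-8}),\label{eq:Aexp}\\
m(V)&=-\frac{S_3^2}{2S_6}-\frac{\pi\zeta(4)A_*^3}{V^4}-\frac{\pi^2\zeta(4)^2S_6A_*^6}{2S_3^2V^8}+\frac{\pi\zeta(10)A_*^9}{5V^{10}}+O(V^{-12}).\label{eq:mexp}
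\end{align}
\item[(iii)] The function $m$ is strictly increasing on $[1,\infty)$.
\item[(iv)] For $|L|=1$ one has $E(L,3)^2/E(L,6)\le E(F,3)^2/E(F,6)$, with equality only for $L\cong F$. Equivalently, the minimizer of $\En$ among lattices of all covolumes is FCC.
\end{enumerate}
\end{theorem}

\emph{Theorem~\ref{thm:main} is weaker than Theorem~\ref{thm:A}.} It does not identify the minimizers for $\sqrt{5/8}<V<7/5$. The tetragonal phase, the location of the two thresholds, and the branch statements (i) and (ii) of \cite[Theorem 1.1]{LW} still rest on the computations of that paper.

No result of \cite{LW} is used here. Apart from classical facts we rely on two earlier theorems.

\begin{quotedtheorem}[Montgomery \cite{Mont}; Luo--Wei {\cite[Theorem 1.1]{LW2}}]\label{thm:B}
Let $\Gamma\not\cong T_1$ be a planar lattice of area one. Then $\sum_{p\in\Gamma}e^{-t|p|^2}>\sum_{p\in T_1}e^{-t|p|^2}$ for all $t>0$, and
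\[
E(\Gamma,6)-c_6\ge2.94\,\bigl(E(\Gamma,3)-c_3\bigr).
\]
\end{quotedtheorem}

\begin{quotedtheorem}[{Luo--Wei \cite[Theorem 1.2]{LW3}}]\label{thm:C}
If $L\subset\R^3$, $|L|=1$ and $L\not\cong F$, then $E(L,3)>E(F,3)$.
\end{quotedtheorem}

The sharp constant in Theorem~\ref{thm:B} is $2.9465\ldots$; the proof in \cite{LW} needs only the constant $2$, due to B\'etermin \cite{B2}. Theorem~\ref{thm:C} is itself computer-assisted. We use it as \cite{LW} does, only to pass from one covolume to the smaller ones. Parts (ii) and (iii) do not depend on it.

The main idea is to add $(\alpha+\beta|x|^2)e^{-2|x|^2}$ to the smooth part of the Ewald decomposition of $|x|^{-6}$, with $\alpha,\beta$ chosen so that all reciprocal terms have a favorable sign. The energy is then at least an explicit function of $V$ plus a short-range sum. With one choice of $(\alpha,\beta)$ the short-range potential is nonnegative, which forces a dilute minimizer to be layered. With a second choice it has a single well, close to the FCC bond length. Selling reduction then leaves a quadratic inequality in six variables.

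These are linear programming bounds in the manner of Cohn--Elkies \cite{CE} and Cohn--Kumar \cite{CK}, except that the Fourier sign is required only beyond the shortest dual vector. A gap in the dual lattice was exploited by S\"ut\H o \cite{Suto}. Ewald sums and cubic symmetry are the tools of Ennola \cite{Ennola} and Sarnak--Str\"ombergsson \cite{SS}. In the dilute phase we keep the order of steps of \cite[Section 3]{LW}: localize the area, align the layers, make them triangular, and use convexity. Other borrowed ideas are credited where they occur.

Section~\ref{sec:pre} contains the summation formulas. Sections~\ref{sec:SH} and~\ref{sec:FCC} treat the two phases, and Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:FCC}. The Appendix tabulates one elementary function. Given the constants above, every numerical inequality in the paper can be checked on a pocket calculator.

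\section{Preliminaries and summation formulas}\label{sec:pre}

We begin with a version of the compression and Hadamard arguments of \cite[Sections 3 and 4]{LW}.

\begin{lemma}[Existence and monotonicity]\label{lem:mono}
In rank two and in rank three, the minimum of $\En$ at covolume $V$ is attained, and it increases strictly for $V\ge1$.
\end{lemma}

\begin{proof}
If $\lambda$ is the minimal length of $L$, a packing argument gives $\En(L)\ge\lambda^{-12}-C\lambda^{-6}$. By Mahler's compactness theorem, $\En$ attains its minimum on each set $V_1\le|L|\le V_2$.

Let $|L|>1$. By Hadamard's inequality the vectors of length at most one lie in a hyperplane. Contract the normal direction slightly. The vectors outside the hyperplane become shorter but keep length greater than one. Since $f$ increases on $[1,\infty)$, the energy decreases strictly. So if $1\le V_1<V_2$, every minimizer on $V_1\le|L|\le V_2$ has covolume $V_1$.
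\end{proof}

For a planar lattice $\Gamma$ of area $A$, put
\[
\sigma=A^3,\qquad\Delta=E(A^{-1/2}\Gamma,3)-c_3,\qquad U(\sigma)=\En(T_A)=\frac{c_6}{2\sigma^2}-\frac{c_3}\sigma .
\]
The function $U$ decreases up to $A_*^3=0.612\ldots$ and then increases. Its minimum is $-S_3^2/(2S_6)=-3.382\ldots$. By Theorem~\ref{thm:B}, $\Delta>0$ unless $\Gamma\cong T_A$, and for $c>0$
\begin{equation}\label{eq:plane1}
\tfrac12E(\Gamma,6)-cE(\Gamma,3)\ge\frac{c_6}{2\sigma^2}-\frac{c\,c_3}{\sigma}+\frac{1.47-c\sigma}{\sigma^2}\,\Delta .
\end{equation}
The left side equals $c^2\En(c^{1/6}\Gamma)$. Since $U(1.47)>-2.231$, Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:plane2}
\tfrac12E(\Gamma,6)-cE(\Gamma,3)>-2.231\,c^2\qquad\text{if }c\sigma\ge1.47 .
\end{equation}
In particular $\En(\Gamma)>-3.39$ for every planar lattice.

A \emph{layering} of $L\subset\R^3$ is a representation $L=\Gamma+\Z(u+h\nu)$, where $\Gamma$ is planar, $u$ lies in its plane, and $\nu$ is a unit normal. Then $V=Ah$. We call the layering \emph{principal} if $\nu/h$ is a shortest vector of $L^*$. In that case $\Gamma$ has the least area among all rank-two sublattices. Put
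\[
J=E(L,3)-E(\Gamma,3),\qquad\rho=\frac{h^2}A=\frac{h^3}V=\frac{V^2}\sigma,\qquad\eta=0.106\,\rho^{-5}.
\]

\begin{lemma}[Attraction between layers]\label{lem:layers}
For every layering,
\begin{equation}\label{eq:J1}
J\le\pi\zeta(4)\,\sigma V^{-4}+\eta E(\Gamma,3),\qquad\pi\zeta(4)=3.4002\ldots,
\end{equation}
and $J\ge\pi\zeta(4)\sigma V^{-4}$ if $u=0$. For a principal layering,
\begin{equation}\label{eq:J2}
J\le\frac{4.49}{Vh^3}.
\end{equation}
\end{lemma}

\begin{proof}
Poisson summation gives, for $d>0$,
\begin{equation}\label{eq:onelayer}
\sum_{p\in\Gamma}(|p+u|^2+d^2)^{-3}=\frac\pi{2Ad^4}\int_0^\infty te^{-t}\sum_{w\in\Gamma^*}e^{-\pi^2d^2|w|^2/t}\cos(2\pi w\cdot u)\dd t .
\end{equation}
We obtain $J$ by summing this with $(ku,|k|h)$ in place of $(u,d)$ over $k\ne0$. The terms $w=0$ give $\pi\zeta(4)/(Ah^4)=\pi\zeta(4)\sigma V^{-4}$, and the others are positive if $u=0$. Since $e^{-x}\le(3/e)^3x^{-3}$ and $\Gamma^*\cong A^{-1}\Gamma$, the terms $w\ne0$ contribute at most
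\[
24\pi\zeta(10)\Big(\frac3{e\pi^2}\Big)^3\frac{A^5}{h^{10}}E(\Gamma,3)\le\eta E(\Gamma,3).
\]

For \eqref{eq:J2} we use the triangular majorant of \cite[Section 3]{LW}. Each nonzero $w\in\Gamma^*$ is the projection of a vector of $L^*$ whose normal component is at most $1/(2h)$ in absolute value. Hence $|w|^2\ge3/(4h^2)$, and the reduced form of $\Gamma^*$ is $r(i^2+2bij+cj^2)$ with $r\ge3/(4h^2)$, $|b|\le\frac12$ and $c\ge1$. A Gaussian sum over this form decreases in $r$ and $c$, and is even and convex in $b$.

So for $d\ge h$ the integral in \eqref{eq:onelayer} is at most its value for $u=0$, $d=h$ and $(r,b,c)=(3/(4h^2),\frac12,1)$. That form is dual to the triangular lattice of minimal norm $16h^2/9$. Reading \eqref{eq:onelayer} backwards, the value is
\[
\frac{16\sqrt3}{9\pi}\sum_{i,j}\Big(1+\frac{16}9(i^2+ij+j^2)\Big)^{-3}
\le\frac{16\sqrt3}{9\pi}\Big[1+6\Big(\frac9{25}\Big)^3+\Big(\frac9{16}\Big)^3(S_3-6)\Big]<1.3202 .
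\]
Finally $1.3202\,\pi\zeta(4)<4.49$.
\end{proof}

Let $I_\nu(y)=\int_1^\infty e^{-yt}t^{-\nu}\dd t$ for $\nu>0$. Then
\begin{equation}\label{eq:I}
\frac{e^{-y}}{y+\nu}\le I_\nu(y)\le\frac{e^{-y}}y,\qquad I_{5/2}(y)\le\frac{e^{-y}}{y+2}\quad(y\ge2).
\end{equation}
The first two bounds follow from $e^{-\nu(t-1)}\le t^{-\nu}\le1$. For the last, write $I_{5/2}(y)=y^{3/2}\int_y^\infty x^{-5/2}e^{-x}\dd x$ and use
\[
-\Big(\frac{x^{-3/2}e^{-x}}{x+2}\Big)'=x^{-5/2}e^{-x}\Big(1+\frac{x-2}{2(x+2)^2}\Big).
\]

\begin{lemma}[A two-parameter Ewald identity]\label{lem:ewald}
For $\alpha,\beta\in\R$ put
\begin{align*}
P(q)&=e^{-2q}(q^{-3}+2q^{-2}+2q^{-1}-\alpha-\beta q),\\
D(y)&=e^{-y}\bigl(\tfrac14\beta(2y-3)-\alpha\bigr)-4I_{5/2}(y).
\end{align*}
Let $L\subset\R^3$ have covolume $V$, and write $y_w=\pi^2|w|^2/2$. Then
\[
E(L,3)=\sum_{v\in L\setminus\{0\}}P(|v|^2)-\frac43-\alpha+\frac{(\pi/2)^{3/2}}V\Big[\frac83+\alpha+\frac{3\beta}4-\sum_{w\in L^*\setminus\{0\}}D(y_w)\Big].
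\]
\end{lemma}

\begin{proof}
We have $q^{-3}-P(q)=\frac12\int_0^2t^2e^{-tq}\dd t+(\alpha+\beta q)e^{-2q}$. With $q=|x|^2$, this function equals $\frac43+\alpha$ at $x=0$, and its Fourier transform on $\R^3$ is $-(\pi/2)^{3/2}D(y_w)$. Apply Poisson summation.
\end{proof}

\section{The simple-hexagonal phase}\label{sec:SH}

We first show that a dilute minimizer consists of distant, nearly triangular layers. We then fix their shift, their shape and their area, in that order.

\begin{lemma}[Closely spaced layers]\label{lem:close}
If the principal layering of $L$ has $h\le5/4$, then $\En(L)\ge1.633-7.76/V$.
\end{lemma}

\begin{proof}
Take $(\alpha,\beta)=(0.3,1.3)$ in Lemma~\ref{lem:ewald}. It suffices to show that $D(y_w)\ge0$ for $w\ne0$ and that $q^{-6}\ge2P(q)$ for all $q>0$.

We have $y_w\ge8\pi^2/25>3.158$. For such $y$, \eqref{eq:I} gives
\[
e^yD(y)\ge0.65y-1.275-\frac4{y+2}>0 .
\]
Next,
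\[
q^3e^{2q}\bigl(q^{-6}-2P(q)\bigr)=q^{-3}e^{2q}-2-4q-4q^2+0.6q^3+2.6q^4 .
\]
Let $r=9/8$. The function $q^{-3}e^{2q}$ is convex, and its tangent at $r$ gives $q^{-3}e^{2q}\ge11.66-4.45q$. Also $q^3\ge2rq^2-r^2q$ and $q^4\ge2r^2q^2-r^4$. The right side is therefore at least $3.93q^2-9.21q+5.49$, which has negative discriminant.
\end{proof}

\begin{lemma}[Localization of the layers]\label{lem:local}
For $V\ge7/5$, the principal layering of a minimizer satisfies
\[
\tfrac12<\sigma<\tfrac45,\qquad\Delta<0.17,\qquad h>\tfrac32 .
\]
\end{lemma}

\begin{proof}
Consider the simple-hexagonal lattice with $\sigma=2/3$. Its spacing satisfies $h^6>16.9$, so $f(q)\le-(2-1/16.9)q^{-3}$ off the base plane. Since $U(2/3)<-3.359$, the lower bound in Lemma~\ref{lem:layers} gives
\[
m(V)<R(V):=-3.359-2.19V^{-4}.
\]

Now let $L$ be a minimizer. The function $7.76/V-2.19/V^4$ decreases for $V\ge7/5$ and starts below $4.98<1.633+3.359$. Lemma~\ref{lem:close} therefore gives $h>5/4$.

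If $\sigma\ge1.47$, then \eqref{eq:plane2} and \eqref{eq:J2} give
\[
\En(L)\ge\En(\Gamma)-J>-2.231-2.3/V>R(V),
\]
because $\max_{V>0}(2.3/V-2.19/V^4)<1.11$. Hence $\sigma<1.47$, so $\rho>4/3$ and $\eta<0.026$. By \eqref{eq:J1},
\[
\En(L)\ge\tfrac12E(\Gamma,6)-(1+\eta)E(\Gamma,3)-3.401\,\sigma V^{-4}.
\]
If $(1+\eta)\sigma\ge1.47$, then by \eqref{eq:plane2} this exceeds $-2.35-5V^{-4}>R(V)$. Hence $(1+\eta)\sigma<1.47$. Since $V\ge7/5$, we have
\begin{equation}\label{eq:etac}
\eta c_3/\sigma=0.106\,c_3\sigma^4V^{-10}\le0.059\,\sigma^4V^{-4}.
\end{equation}
With $b(\sigma)=3.401\sigma+0.059\sigma^4-2.19$, inequality \eqref{eq:plane1} now gives
\begin{equation}\label{eq:loc}
0>\En(L)-R(V)\ge U(\sigma)+3.359-\frac{b(\sigma)}{V^4}+\frac{1.47-(1+\eta)\sigma}{\sigma^2}\,\Delta .
\end{equation}
The last term is nonnegative, and $V^{-4}<0.261$.

For $\sigma\le1/2$ we have $U>-3.22$ and $b<0$, contradicting \eqref{eq:loc}. On $[0.8,1.47]$ we have $b>0$ and $U'>1.11>0.261\,b'$. At the left endpoint,
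\[
U(0.8)+3.359>0.163>0.145>0.261\,b(0.8).
\]
So this interval is excluded too, and $1/2<\sigma<4/5$. It follows that $h=V/A>3/2$ and $\eta<0.0013$. The coefficient of $\Delta$ in \eqref{eq:loc} then exceeds one, and $\Delta<0.024+0.145<0.17$.
\end{proof}

\begin{lemma}[Alignment of two layers]\label{lem:align}
Let $\frac12\le\sigma\le\frac45$, $\Delta\le0.17$, $d\ge\frac32$ and $u\notin\Gamma$. Then
\[
X(d):=\sum_{p\in\Gamma}\bigl[f(|p+u|^2+d^2)-f(|p|^2+d^2)\bigr]>0 .
\]
\end{lemma}

\begin{proof}
We have $X(d)=\int_0^\infty(t^2-t^5/120)e^{-td^2}\omega(t)\dd t$, where
\[
\omega(t)=\sum_{p\in\Gamma}\bigl(e^{-t|p|^2}-e^{-t|p+u|^2}\bigr)\ge0
\]
by Poisson summation. The integrand changes sign once, from plus to minus, at $t_0=120^{1/3}$. Hence $e^{t_0d^2}X(d)$ is nondecreasing in $d$, and we may take $d=3/2$.

Let $K_\nu$ be the modified Bessel functions \cite{Watson}, and put $k_2=z^2K_2/2$ and $k_5=z^5K_5/384$. Poisson summation gives
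\[
X(d)=\frac\pi{Ad^4}\sum_{w\in\Gamma^*}c(3\pi|w|)\bigl(1-\cos(2\pi w\cdot u)\bigr),\qquad c=k_2-\frac{k_5}{5d^6},
\]
where $5d^6>56.9$. The recurrence $K_{\nu+1}=K_{\nu-1}+2\nu K_\nu/z$ and the inequality $K_1\le K_2$ yield
\[
k_5\le r(z)k_2,\qquad r(z)=1+\frac z4+\frac{z^2}{16}+\frac{z^3}{192},\qquad r(13)<27,\quad r(18)<56.9 .
\]
Both $k_2$ and $e^zK_2$ decrease. With $k=k_2(13)$, it follows that $c\ge k/2$ for $z\le13$ and $c\ge0$ for $z\le18$. For $z=18+x>18$,
\begin{equation}\label{eq:cneg}
-c(z)\le k\Big(\frac z{13}\Big)^2e^{13-z}\Big[\Big(\frac z{18}\Big)^3-1\Big]\le0.0022\,kxe^{-5x/6}\le0.001\,k .
\end{equation}

Let $q_1\le q_2$ be the norms of a reduced basis of $A^{-1/2}\Gamma$. From $2q_1^{-3}\le c_3+0.17$ we get $q_1\ge0.774$, and then $q_2\le1/q_1+q_1/4\le1.486$. A reduced basis $w_1,w_2$ of $\Gamma^*$ has norms $q_1/A$ and $q_2/A$, so
\[
8.6\le3\pi|w_1|\le3\pi|w_2|\le13 .
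\]
Put $\epsilon=2-\cos(2\pi w_1\cdot u)-\cos(2\pi w_2\cdot u)>0$. The four modes $\pm w_1,\pm w_2$ contribute at least $k\epsilon$ to the sum.

As in \cite[Section 3]{LW}, we compare the other modes with these. For $w=iw_1+jw_2$, subadditivity of $|\sin|$ and Cauchy--Schwarz give
\[
1-\cos(2\pi w\cdot u)\le(i^2+j^2)\epsilon .
\]
Let $N=\max(|i|,|j|)$. The weights $i^2+j^2$ with $N\le3$ add up to $392$. For each $N\ge4$ they add up to at most $16N^3$, and $3\pi|w|\ge8.6\cdot\frac{\sqrt3}2N>7.44N$. By \eqref{eq:cneg}, the negative terms total at most $(0.392+0.002)k\epsilon<k\epsilon$ in absolute value.
\end{proof}

The next proof folds the theta integral at its self-dual point, as B\'etermin and Zhang \cite{BZ} did for the planar problem.

\begin{lemma}[The shape of the layers]\label{lem:shape}
If $\sigma\le4/5$ and $V=Ah\ge7/5$, then
\[
\En(\Gamma\oplus h\Z)-\En(T_A\oplus h\Z)\ge\tfrac45\Delta .
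\]
\end{lemma}

\begin{proof}
By \eqref{eq:plane1}, the base plane contributes at least $\Delta$ to the difference. Put
\[
\vartheta(t)=\sum_{p\in A^{-1/2}\Gamma}e^{-t|p|^2}-\sum_{p\in T_1}e^{-t|p|^2}\ge0 .
\]
Since $e^{-x}\le1/(ex)$, the other layers contribute
\[
\int_0^\infty\Big(\frac{t^5}{120}-t^2\Big)\vartheta(At)\sum_{k\ge1}e^{-tk^2h^2}\dd t\ge-\frac{\pi^2}{6eV^2}\int_0^\infty t\,\vartheta(t)\dd t .
\]
The identity $\vartheta(\pi/a)=a\vartheta(\pi a)$ gives
\[
\int_0^\infty t^{s-1}\vartheta(t)\dd t=\pi^s\int_1^\infty(a^{s-1}+a^{-s})\vartheta(\pi a)\dd a .
\]
For $s=3$ this equals $2\Delta$, and $a+a^{-2}\le a^2+a^{-3}$ for $a\ge1$. Thus $\int_0^\infty t\vartheta\dd t\le2\Delta/\pi$, and the loss is at most $\pi\Delta/(3eV^2)\le\Delta/5$.
\end{proof}

\begin{lemma}[Convexity in the cube of the area]\label{lem:convex}
For $V\ge7/5$, the function $\mathcal F(\sigma)=\En(T_A\oplus(V/A)\Z)$ satisfies $\mathcal F''>0$ on $(0,4/5]$. If $V\ge89/50$, then also $\mathcal F'(0.7)>0$.
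\end{lemma}

\begin{proof}
A vector off the base plane has norm $q=a\sigma^{1/3}+b\sigma^{-2/3}>1$ with $a,b\ge0$. Put $\xi=3\sigma q'/q\in[-2,1]$. Then $9\sigma^2q''=(2-4\xi)q$, and
\begin{align*}
\sigma\,\partial_\sigma f(q)&=2\xi(q^{-3}-q^{-6})\ge-4q^{-3},\\
9\sigma^2\partial^2_\sigma f(q)&=(42\xi^2+24\xi-12)q^{-6}-(24\xi^2+24\xi-12)q^{-3}\\
&\ge-(24\xi^2+24\xi-12)(q^{-3}-q^{-6})\ge-36q^{-3}.
\end{align*}
Hence $\sigma\mathcal F'\ge\sigma U'-2J$ and $\sigma^2\mathcal F''\ge\sigma^2U''-2J$. By \eqref{eq:J1} and \eqref{eq:etac},
\[
J\le(3.401\sigma+0.059\sigma^4)V^{-4}.
\]
On $(0,4/5]$ this gives $2J<1.43$, whereas $\sigma^2U''=3c_6/\sigma^2-2c_3/\sigma>1.53$. At $\sigma=0.7$ with $V\ge89/50$ it gives $2J<0.48$, whereas $\sigma U'>0.74$.
\end{proof}

\section{The FCC phase}\label{sec:FCC}

This section proves the following comparison at a single covolume.

\begin{proposition}[FCC optimality at $V^2=5/8$]\label{prop:fcc}
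Among lattices of covolume one, $E(\cdot,6)-\frac54E(\cdot,3)$ is minimized only by $F$.
\end{proposition}

After rescaling to covolume $2^{-1/2}$, the claim is that $F_1$ is the only minimizer of
\[
W(L)=\tfrac12E(L,6)-\tfrac54E(L,3).
\]
Until the proposition is proved, we fix a lattice $L$ with $|L|=2^{-1/2}$ and $W(L)\le W(F_1)$. Note that $W(F_1)<-12$.

\begin{lemma}[A gap in the dual lattice]\label{lem:gap}
Every nonzero $w\in L^*$ has $y_w>5.2$. Every rank-two sublattice of $L$ has area greater than $2^{-1/2}$.
\end{lemma}

\begin{proof}
Take the principal layering; here $\sigma=1/(2\rho)$. Suppose $\rho\ge1.3$. Then $\frac54(1+\eta)<1.286$, and \eqref{eq:J1} and \eqref{eq:plane1} give
\[
W(L)\ge5.07\rho^2-10.66\rho-8.51/\rho .
\]
The right side increases for $\rho\ge1.3$ and starts above $-11.9$, a contradiction. So $h^3<1.3/\sqrt2$ and $h^2<0.946$. Both claims follow, since $|w|\ge1/h$ and $A=2^{-1/2}/h$.
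\end{proof}

From now on, a sum over a lattice runs over its pairs $\pm v\ne0$. Lemma~\ref{lem:ewald} with $(\alpha,\beta)=(\frac15,\frac35)$ gives
\begin{equation}\label{eq:W}
W(L)=C+\sum_Lg(|v|^2)+c_*\sum_{L^*}D(y_w),
\end{equation}
where $C$ is a constant, $c_*=\frac54\pi^{3/2}=6.960\ldots$, and
\begin{align*}
g(q)&=q^{-6}-\tfrac12e^{-2q}(5q^{-3}+10q^{-2}+10q^{-1}-1-3q),\\
D(y)&=e^{-y}(0.3y-0.65)-4I_{5/2}(y).
\end{align*}
All values of $g$ and its derivatives used below are listed in the Appendix.

\begin{lemma}[Signs of the short-range potential]\label{lem:signs}
The function $g$ has the following properties.
\begin{enumerate}
\item[(a)] It is nonnegative outside $(0.8,2)$. It decreases on $(0,0.95]$ and increases on $[1,2]$.
\item[(b)] It is convex, then concave, then convex, with inflection points in $(1.1,1.25)$ and $(2,3)$.
\item[(c)] One has $g'''\le0$ on $(0,1.1]$ and $g'''\ge0$ on $[1.45,3]$.
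\end{enumerate}
\end{lemma}

\begin{proof}
As $\varepsilon\downarrow0$, the Laplace transforms of the measures
\[
\Big(\frac{t^5}{120}-\frac54t^2\mathbf 1_{t>2}\Big)\dd t+\frac3{2\varepsilon}\delta_{2-\varepsilon}-\Big(\frac3{2\varepsilon}-\frac12\Big)\delta_2
\]
converge to $g$, together with all derivatives. These measures change sign twice, at $2$ and at $150^{1/3}$. By the Descartes--Laguerre rule of signs \cite{Karlin}, a Laplace transform has no more sign changes than its measure. Multiplying the measures by $t^j$, we see that each $g^{(j)}$ changes sign at most twice. Near $0$ and near $\infty$ it has the sign $(-1)^j$.

The assertions now follow from the signs in the Appendix. The decrease on $(0,0.95]$ follows from convexity and $g(0.95)>g(1)$.
\end{proof}

Let $\ell_n$ be the tangent line of $g$ at $n$. For $\kappa>0$ and a closed interval $I\ni0$, put
\[
H_{\kappa,I}(x)=\max_{\theta\in I}\Big(\theta x-\frac{\theta^2}{4\kappa}\Big).
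\]
This function equals $\kappa x^2$ while $2\kappa x\in I$, and continues along its tangents. In particular $H_{\kappa,I}(x)/x^2$ does not increase as $x$ moves away from $0$. We write $H_1,H_2,H_3$ for the three cases
\[
(\kappa,I)=\bigl(4.32,(-\infty,0.63]\bigr),\quad\bigl(0.45,[-0.08,0.38]\bigr),\quad\bigl(0.04,[0,0.045]\bigr).
\]

\begin{lemma}[Tangent bounds]\label{lem:tangent}\leavevmode
\begin{enumerate}
\item[(a)] $g(q)-\ell_1(q)>H_1(q-1)$ for $q\le1.45$, $q\ne1$. Also $g\ge g(1)-0.0005$ everywhere.
\item[(b)] $\ell_2(q)-g(q)\le H_2(2-q)$ for $q\ge1.25$.
\item[(c)] $\ell_3(q)-g(q)\le H_3(3-q)$ for $q\ge1.75$.
\item[(d)] $g\ge\ell_4$ on $[3,\infty)$, and $g\ge\ell_n$ on $[2,\infty)$ for $n\ge5$.
\item[(e)] On $[5.2,\infty)$ the function $D$ is positive and lies above its tangent at every point $y\ge3\pi^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's formula, the quotient $(g(q)-\ell_n(q))/(q-n)^2$ is monotone in $q$, in the same direction as $g''$, on any interval containing $n$ on which $g''$ is monotone.

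(a) For $q\le1.1$ the quotient is at least its value at $1.1$, which exceeds $4.4$. This proves the first claim there. With Lemma~\ref{lem:signs}(a) it also proves the second, since $g'(1)^2/17.6<0.0005$. On $[1.1,1.45]$ the function $H_1(q-1)$ is affine, so $g(q)-\ell_1(q)-H_1(q-1)$ is convex and then concave. Its value and slope are positive at $1.1$. Its value at $1.45$ exceeds $0.269-0.261>0$. Hence it is positive throughout.

(b) Put $x=2-q$. On $[0,0.55]$, monotonicity of the quotient gives $\ell_2-g\le0.284x^2$, which is at most $H_2(x)$ because this holds at $x=0.55$. On $[0.55,0.75]$ the function $\ell_2-g$ is convex and $H_2$ is affine, and at $x=0.75$ we have $\ell_2-g<0.203<0.204<H_2$. On $[-0.5,0]$ we have $g''\ge g''(2)>-0.28$, so $\ell_2-g\le0.14x^2\le H_2(x)$. For $x\le-0.5$ we have $g\ge0$, so
\[
\ell_2-g\le0.0054+0.0556|x|\le0.08|x|-0.0036\le H_2(x).
\]

(c) Put $x=3-q$. For $x\le0$ use convexity. On $[0,1.25]$, monotonicity of the quotient gives $\ell_3-g\le0.027x^2$, and $0.027\cdot1.25^2<0.043<H_3(1.25)$.

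For (d) and (e) we use the following fact. Let a function be concave and then convex on $[a,\infty)$. If its tangent at a point of the convex part lies below it at $a$, then that tangent and all later ones lie below it on $[a,\infty)$.

(d) The first claim is convexity. The second follows from $\ell_5(2)<0.003<g(2)$.

(e) The function $e^yD''(y)=0.3y-1.25-4e^yI_{1/2}(y)$ increases. By \eqref{eq:I} it is positive at $y_1=3\pi^2/4$. Since $D\to0$ at infinity, $D$ is positive and decreasing on $[y_1,\infty)$. We have $-D'=e^{-y}(0.3y-0.95)-4I_{3/2}$, and \eqref{eq:I} gives
\begin{equation}\label{eq:Dvalues}
\begin{aligned}
D(y_1)&<7.12\cdot10^{-4},&\qquad-D'(y_1)&<5.01\cdot10^{-4},\\
D(\pi^2)&<1.03\cdot10^{-4},&-D'(\pi^2)&<0.86\cdot10^{-4}.
\end{aligned}
\end{equation}
At $5.2$ the tangent at $y_1$ is therefore below $1.82\cdot10^{-3}$, while $D(5.2)>1.95\cdot10^{-3}$ by \eqref{eq:I}. This tangent is positive on $[5.2,y_1]$, so $D$ is too.
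\end{proof}

\begin{lemma}[Three sums at the FCC lattice]\label{lem:sums}
Writing $n=|v|^2$, one has
\begin{gather*}
\sum_{F_1}g(n)+c_*\sum_{F_1^*}D(y_w)<6g(1)+0.16,\\
\sum_{F_1}ng'(n)>0.37,\qquad c_*\sum_{F_1^*}y_wD'(y_w)>-0.13 .
\end{gather*}
\end{lemma}

\begin{proof}
The lattice $F_1$ has $6,3,12,6,12$ pairs of norms $1,2,3,4,5$. By the value of $E(F_1,3)$, the other pairs satisfy $\sum n^{-3}<0.218$. For $n\ge6$,
\begin{align*}
g(n)&\le n^{-6}+\tfrac12(1+3n)e^{-2n}\le0.018\,n^{-3},\\
-ng'(n)&\le6n^{-6}+3n^2e^{-2n}\le0.172\,n^{-3}.
\end{align*}
With the Appendix, this gives $\sum g(n)<6g(1)+0.133$ and $\sum ng'(n)>0.37$.

The lattice $F_1^*$ has four pairs with $y_w=y_1$ and three with $y_w=\pi^2$. For the others $|w|^2\ge4$, and both $D$ and $-yD'$ are at most $0.3y^2e^{-y}\le3\cdot10^{-5}|w|^{-6}$. Since $\sum|w|^{-6}<2$, \eqref{eq:Dvalues} gives $c_*\sum D<0.023$ and $-c_*\sum yD'<0.13$.
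\end{proof}

We now recall Selling's reduction \cite{CS}. The lattice $L$ has generators $v_0,\dots,v_3$ with sum zero and $p_{ij}=-v_i\cdot v_j\ge0$ for $i\ne j$. Then
\[
\Big|\sum_in_iv_i\Big|^2=\sum_{i<j}p_{ij}(n_i-n_j)^2 .
\]
Call $\max n_i-\min n_i$ the \emph{range} of this vector. Splitting $(n_i)$ into its level sets shows that a vector of range $r$ has norm at least $rq_0$, where $q_0$ is the least norm in range one. In particular $q_0$ is the minimal norm of $L$.

There are seven pairs of range one, represented by the $v_i$ and by $v_0+v_1$, $v_0+v_2$, $v_0+v_3$. Call the norms of the last three $z,x_1,x_2$, and relabel so that $z\ge x_1\ge x_2$. These three vectors span a sublattice of index two, so Hadamard's inequality gives
\begin{equation}\label{eq:had}
zx_1x_2\ge2,\qquad z\ge2^{1/3}>1.25 .
\end{equation}
We call $v_0,v_1,v_2,v_3,v_0+v_2,v_0+v_3$ the \emph{edges}, and denote their norms by $q_e$.

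For each of the six pairs $i<j$, the vectors $v_i,v_j,-v_i-v_j$ are the sides of a \emph{triangle}. Their mutual inner products are nonpositive. A \emph{diagonal} is a difference of two sides. If the sides have norms $q',q'',q'''$, the difference of the first two has norm
\begin{equation}\label{eq:diag}
2q'+2q''-q'''\ge\max(q'+q'',\,q''').
\end{equation}
The pairs of range two are the eighteen diagonals and the doubles of the seven pairs of range one.

\begin{lemma}[Localization of the edges]\label{lem:edges}
All six edges satisfy $0.8<q_e<1.45$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and Lemmas~\ref{lem:gap}, \ref{lem:tangent}(e) and~\ref{lem:sums},
\begin{equation}\label{eq:budget}
\sum_Lg(|v|^2)<6g(1)+0.16 .
\end{equation}

We first show that $q_0>2/3$. Project $L$ along a shortest vector. Hermite's bound in the plane yields a sublattice of area $A$ with $A^2\le2|L|\sqrt{q_0/3}$. Lemma~\ref{lem:gap} then gives $q_0>3/8$. The vectors with $g<0$ have norms in $(0.8,2)$, so none lies in $3L$, and no two such pairs are parallel. Two nonparallel vectors that are congruent modulo $3L$ span an area greater than $3/\sqrt2>2$, so they cannot both have norm below $2$. Hence at most $13$ pairs have $g<0$. As $g>-0.422$, \eqref{eq:budget} gives $g(q_0)<3.2<g(2/3)$. Thus $q_0>2/3$.

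Doubles and vectors of range at least three now have norm greater than $2$, so $g\ge0$ there. The norms of two diagonals of one triangle add up to at least $6q_0>4$. Each triangle therefore has at most one diagonal with $g<0$.

By Lemma~\ref{lem:signs}, the function $\gamma=\max(-g,0)$ is convex and nonincreasing on $[1.25,\infty)$. By \eqref{eq:diag}, that diagonal contributes at least $-\frac12\gamma(2q')-\frac12\gamma(2q'')$. Each edge lies in at most three triangles, and $\gamma(2z)=0$. So \eqref{eq:budget} implies
\begin{equation}\label{eq:psi}
\sum_e\psi(q_e)-\gamma(z)<0.16,\qquad\psi(q)=g(q)-g(1)-\tfrac32\gamma(2q).
\end{equation}
Monotonicity and Lemma~\ref{lem:tangent}(a) give these lower bounds:
\[
\begin{array}{c|cccccc}
q\in&(\frac23,0.8]&[0.8,0.9]&[0.9,0.95]&[0.95,1.17]&[1.17,1.45]&[1.45,\infty)\\[2pt]\hline
\psi\ge&0.39&0.02&-0.004&-0.004&0.114&0.31
\end{array}
\]

Suppose some edge has norm outside $(0.8,1.45)$. If $z\ge1.45$, the left side of \eqref{eq:psi} is at least $0.31-0.02-0.111>0.16$. If $z<1.45$, then $1.17<x_1<1.45$ by \eqref{eq:had}, and the left side is at least $0.31+0.114-0.016-0.239>0.16$. Both cases contradict \eqref{eq:psi}.
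\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fcc}]
Let $M$ be the linear map that sends
\[
2^{-1/2}(1,1,0),\quad2^{-1/2}(1,-1,0),\quad2^{-1/2}(-1,0,1),\quad2^{-1/2}(-1,0,-1)
\]
to $v_0,\dots,v_3$. Then $L=MF_1$, and $Q=M^{\mathsf T}M$ has determinant one. Call the image of the vectors of norm $n$ in $F_1$ the \emph{$n$th shell} of $L$. The first shell consists of the edges. Put $\delta_e=q_e-1$. We compare $g$ with $\ell_n$ on the $n$th shell.

\emph{The second shell} consists of $v_0+v_1$, $v_0-v_1$ and $v_2-v_3$. Their norms are at least $z>1.25$, by \eqref{eq:diag}. Group the edges as $\{v_0+v_2,v_0+v_3\}$, $\{v_2,v_3\}$, $\{v_0,v_1\}$, and let $s_1,s_2,s_3$ be the sums of $\delta_e$ over these groups. Since $z+x_1+x_2=\sum|v_i|^2$, the three deficits $\zeta=2-|v|^2$ are $s_i-s_j-s_k$, where $\{i,j,k\}=\{1,2,3\}$. Thus
\[
\sum\zeta^2=4\sum s_i^2-\Big(\sum s_i\Big)^2\le8|\delta|^2 .
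\]

\emph{The third shell} consists of the twelve diagonals of the four triangles all of whose sides are edges. Their norms exceed $4\cdot0.8-1.45=1.75$. The deficits $\zeta=3-|v|^2$ have the form $\delta'''-2\delta'-2\delta''$. For one triangle their squares add up to $9(\delta'^2+\delta''^2+\delta'''^2)$. Each edge lies in two of these triangles, so $\sum\zeta^2=18|\delta|^2$.

\emph{The higher shells} satisfy $g\ge\ell_n$ by Lemma~\ref{lem:tangent}(d). Indeed, the fourth shell consists of doubled edges, whose norms exceed $3.2$. Any later vector has range at least three, or is $\pm2(v_0+v_1)$, or is a diagonal of norm at least $z+0.8$. In each case its norm exceeds $2$.

Next we show that the first shell pays for the second and third. For each of their fifteen vectors, let $(\kappa,I)$ be the parameters of the relevant function $H\in\{H_2,H_3\}$, and choose $\theta\in I$ with $H(\zeta)=\theta\zeta-\theta^2/(4\kappa)$. The deficits are linear forms in $\delta$, so we can write
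\[
\sum\theta\zeta=\sum_e\lambda_e\delta_e,\qquad\lambda_e\le0.38+2(0.08)+2(0.045)=0.63 .
\]
Put $\Theta=\sum\theta^2/(4\kappa)$. Keep the $\theta$ fixed, and evaluate the linear forms at an arbitrary $\tilde\delta\in\R^6$. This gives
\[
\lambda\cdot\tilde\delta\le\Theta+\sum\kappa\,\zeta(\tilde\delta)^2\le\Theta+(8\cdot0.45+18\cdot0.04)|\tilde\delta|^2=\Theta+4.32\,|\tilde\delta|^2 .
\]
Taking $\tilde\delta=\lambda/8.64$ gives $\Theta\ge|\lambda|^2/(4\cdot4.32)$. Therefore
\begin{equation}\label{eq:pay}
\sum H(\zeta)=\lambda\cdot\delta-\Theta\le\sum_eH_1(\delta_e)\le\sum_e\bigl(g(q_e)-\ell_1(q_e)\bigr).
\end{equation}
The last inequality is Lemma~\ref{lem:tangent}(a), and it is strict unless $\delta=0$. By Lemma~\ref{lem:tangent}(b)--(d) and \eqref{eq:pay}, the sum of $g$ over $L$ is at least the sum of its tangents. By Lemmas~\ref{lem:gap} and~\ref{lem:tangent}(e), the same holds for $D$ on $L^*=M^{-\mathsf T}F_1^*$.

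It remains to sum the tangents. Put $\tau=\frac13\tr Q$ and $\tau^*=\frac13\tr Q^{-1}$. By cubic symmetry, $M$ multiplies the mean norm of every shell by $\tau$, and $M^{-\mathsf T}$ multiplies that of every dual shell by $\tau^*$. In particular $\tau<1.45$. Since $\det Q=1$, Maclaurin's inequalities give $1\le\tau^*\le\tau^2$. Now \eqref{eq:W} and Lemma~\ref{lem:sums} give
\[
W(L)-W(F_1)\ge0.37(\tau-1)-0.13(\tau^2-1)\ge0,
\]
and the first inequality is strict unless $\delta=0$. Hence $\delta=0$. The six edge norms determine $Q$, so $Q=I$ and $L\cong F_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence of minimizers and part (iii) are Lemma~\ref{lem:mono}.

For (ii), take the principal layering of a minimizer. Lemma~\ref{lem:local} supplies the hypotheses of Lemma~\ref{lem:align}. Applying that lemma to the layers at heights $kh$, $k\ge1$, gives $u\in\Gamma$. Lemma~\ref{lem:shape} gives $\Gamma\cong T_A$. By Lemma~\ref{lem:convex}, $\sigma$ is the only critical point of $\mathcal F$ in $(0,4/5]$, and $\sigma<0.7<(89/100)^3$ if $V\ge89/50$.

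For $\frac12\le A^3\le\frac45$, Poisson summation in each layer gives
\[
\mathcal F(A^3)=U(A^3)-\pi\zeta(4)A^3V^{-4}+\tfrac15\pi\zeta(10)A^9V^{-10}+O(e^{-cV})
\]
for some $c>0$, uniformly together with any fixed number of derivatives in $A$. The function $U(A^3)$ has the single critical point $A_*$, where its second derivative is $9S_3^2/(S_6A_*^2)$. Taylor expansion at $A_*$ gives \eqref{eq:Aexp} and \eqref{eq:mexp}.

For (i), let $|L|=1$ and $L\not\cong F$. Then
\[
2V^4\bigl[\En(V^{1/3}L)-\En(V^{1/3}F)\bigr]=E(L,6)-E(F,6)-2V^2\bigl[E(L,3)-E(F,3)\bigr].
\]
By Theorem~\ref{thm:C} the right side decreases strictly in $V$, and by Proposition~\ref{prop:fcc} it is positive at $V^2=5/8$. This proves (i), the upper bound in \eqref{eq:VF} being a consequence of (ii).

For (iv), first let $|L|=V$ with $V^2\ge5/8$, so that $V>0.79$. If the principal layering has $h\le5/4$, Lemma~\ref{lem:close} gives $\En(L)>-8.2$. Otherwise \eqref{eq:J2} gives $\En(L)>-3.39-2.3/V>-8.2$.

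The least energy among the dilates of a lattice $L$ is $-E(L,3)^2/(2E(L,6))$. For FCC this number is below $-8.6$. If it is at least as low for $L$, then the best dilate of $L$ has $V^2<5/8$. By (i), that dilate is FCC.
\end{proof}

\appendix
\section*{Appendix}

The derivatives of $g$ are
\begin{align*}
g'(q)&=-\frac6{q^7}+\frac{e^{-2q}}2\Big(\frac{15}{q^4}+\frac{30}{q^3}+\frac{30}{q^2}+\frac{20}q+1-6q\Big),\\
g''(q)&=\frac{42}{q^8}-\frac{e^{-2q}}2\Big(\frac{60}{q^5}+\frac{120}{q^4}+\frac{120}{q^3}+\frac{80}{q^2}+\frac{40}q+8-12q\Big),\\
g'''(q)&=-\frac{336}{q^9}+\frac{e^{-2q}}2\Big(\frac{300}{q^6}+\frac{600}{q^5}+\frac{600}{q^4}+\frac{400}{q^3}+\frac{200}{q^2}+\frac{80}q+28-24q\Big).
\end{align*}
Each entry of the table is correct to one unit in its last digit.
\[
\begin{array}{c|rrrr}
q&g&g'&g''&g'''\\\hline
2/3&4.61947\\
0.8&0.33293\\
0.9&-0.31808\\
0.95&-0.40367\\
1&-0.42102&0.09009\\
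1.1&-0.36693&0.80802&2.60&-59.8\\
1.17&-0.30680\\
1.25&-0.23898&&-1.43\\
1.45&-0.11093&&&2.90\\
1.6&-0.05406\\
1.75&-0.02048\\
1.8&-0.01294\\
1.9&-0.00181\\
2&0.00532&0.05558&-0.2789\\
3&0.00803&-0.00981&0.0059&0.020\\
4&0.00189&-0.00298\\
5&0.00037&-0.00061
\end{array}
\]

\end{document}
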